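\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lnei}[2]{\operatorname{nb}_l(#1,#2)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}{Construction}

\begin{document}

\title{Many neighborly polytopes from Radon partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Padrol's lower bound for the number of combinatorial types of vertex-labeled neighborly polytopes in even dimension. The dimension is raised by appending the coordinates $(\ep^{2i},\ep^i)$ to the $i$th point, for an arbitrary order of the points. One determinant expansion gives all the Radon partitions of the result. It shows both that neighborliness is preserved and that most of the order can be read off the non-faces. The proof needs no oriented matroids, Gale duality or rigidity theorem.
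\end{abstract}

\maketitle

\section{Introduction}

A $d$-polytope is \emph{neighborly} when any $\lfloor d/2\rfloor$ of its vertices form the vertex set of a face. Cyclic polytopes are the standard examples, and simplicial neighborly polytopes are extremal in McMullen's Upper Bound Theorem~\cite{McMullen}. We write $\lnei{n}{d}$ for the number of combinatorial types of neighborly $d$-polytopes with vertices labeled $1,\dots,n$. Two labeled polytopes have the same type if the same sets of labels form faces in both.

Large families of neighborly polytopes were first constructed by Barnette~\cite{Barnette} and Shemer~\cite{Shemer}. Padrol~\cite{Padrol} then found at least $n^{\frac{dn}{2}(1+o(1))}$ of them, for fixed even $d$ and $n\to\infty$. His precise bound~\cite[Theorem~6.8]{Padrol} is the following statement, which we reprove in Section~\ref{sec:counting}.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
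\emph{For every even $d\geq2$ and every $r\geq 2$,}
\begin{equation}\label{eq:bound}\tag{$\bigstar$}
\lnei{r+d+1}{d}\ \geq\ \frac{(r+d)^{\left(\frac r2+\frac d2\right)^2}}{r^{(\frac r2)^2}\,d^{(\frac d2)^2}\,\e^{3\frac r2\frac d2}}.
\end{equation}

\begin{remark}
The hypothesis $r\geq2$ is not displayed in \cite[Theorem~6.8]{Padrol}, but it is assumed in Lemma~6.6 there, on which that theorem rests. It cannot be dropped, because \eqref{eq:bound} is false for $r=1$ and $d\geq8$. Remark~\ref{rmk:small} settles all cases with $r\leq 1$.
\end{remark}

Padrol's proof raises the dimension two units at a time, by lexicographic extensions of the dual oriented matroid, and gains a factor $(n-1)!/d!$ on reaching $n$ vertices in dimension~$d$. To tell the resulting polytopes apart, it uses a calculus for contractions of such extensions, the rigidity of neighborly polytopes~\cite{Shemer}, and Cordovil and Duchet's theorem on inseparability graphs~\cite{CordovilDuchet}.

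Two later treatments are closest to ours. Gonska and Padrol~\cite{GonskaPadrol} recast the construction as a pair of lexicographic liftings and prove neighborliness with placing triangulations. For the count they sketch the argument of~\cite{Padrol}. Padrol, Philippe and Santos~\cite[Section~4]{PPS} give a primal count that avoids explicit use of rigidity, but with the smaller factor $(n-2)!/d!$. This suffices for their asymptotic results, but not for~\eqref{eq:bound} when $r=2$ and $d$ is large.

Our polytopes are those given by the positive liftings of~\cite{GonskaPadrol}. The recursion, the plan of recovering an order from the polytope, and the closing integral estimate are Padrol's. The simplification lies in proving the recursion, and it has two parts.

\begin{enumerate}
\item We perform both liftings at once, along a parabola. The orientation of $d+1$ lifted points is then the orientation of $d-1$ of the original ones, and Cramer's rule gives every Radon partition (Theorem~\ref{thm:lifting}). This replaces the Double Extension Theorem of~\cite{Padrol} and the lemmas on contractions.
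\item We recover the order from the non-faces of size $d/2+1$, using the fact that the first two elements of such a non-face are never consecutive (Proposition~\ref{prop:orders}). This gives the full factor $(n-1)!/d!$ without rigidity. The only other input is an observation about three affine functions on a line (Lemma~\ref{lem:partners}).
\end{enumerate}

Section~\ref{sec:defs} proves the two general facts about Radon partitions that we need, Section~\ref{sec:lifting} contains the construction, and Section~\ref{sec:counting} the count. The proof of Theorem~\ref{thm:main} relies on no result from the papers above.

\section{Neighborly and balanced configurations}\label{sec:defs}

\subsection{Preliminaries}

Throughout, $d$ is even. A \emph{configuration} is a family $P=(p_v)_{v\in V}$ of points in $\RR^d$, indexed by a finite set $V$ of at least $d+2$ labels. Let $[u_0,\dots,u_d]_P$ be the determinant with columns $\binom{p_{u_0}}{1},\dots,\binom{p_{u_d}}{1}$. We say that $P$ is in \emph{general position} if this is non-zero whenever the labels $u_i$ are distinct.

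A \emph{dependence} is a vector $\lambda\in\RR^V$ with $\sum_v\lambda_v\binom{p_v}{1}=0$. In general position, a non-zero dependence has at least $d+2$ non-zero entries. By Cramer's rule, the dependences supported in $U=\{u_1,\dots,u_{d+2}\}$ are the multiples of the one given by
\begin{equation}\label{eq:cramer}
\lambda_{u_j}=(-1)^j\,[u_1,\dots,\widehat{u_j},\dots,u_{d+2}]_P .
\end{equation}
Its signs split $U$ into two \emph{halves}, which form the \emph{Radon partition} of~$U$. Let $\cH(P)$ be the family of all halves of all Radon partitions of~$P$.

\begin{definition}
A configuration in $\RR^d$ is \emph{balanced} if it is in general position and all its halves have $d/2+1$ elements.
\end{definition}

We allow $d=0$. In that case all points coincide, the configuration is balanced, and its halves are the singletons.

\subsection{Halves and faces}

The first lemma is classical (cf.~\cite{Gale,Grunbaum}). We include a proof for completeness.

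\begin{lemma}\label{lem:faces}
Let $P$ be balanced in $\RR^d$, with $d\geq2$. Then $\conv(P)$ is a neighborly $d$-polytope with vertices $p_v$, $v\in V$, and $\cH(P)$ consists of the sets of $d/2+1$ labels that do not form a face. In particular, the labeled combinatorial type determines $\cH(P)$.
\end{lemma}

\begin{proof}
A set $S\subset V$ forms a face when some affine function $f$ vanishes at the points of $S$ and is positive at all the others. It suffices to show that a set with $1\leq|S|\leq d$ forms a face if and only if it contains no half.

Suppose that $S$ contains the negative half of a dependence $\lambda$ with $d+2$ non-zero entries. Any such $f$ would give $0=\sum_v\lambda_vf(p_v)>0$, so $S$ is not a face.

Conversely, if $S$ is not a face, then by the separation theorem its affine hull meets the convex hull of the other points. So there is a dependence $\lambda\neq0$ that is non-negative outside~$S$. Take one with minimal support. If the support had more than $d+2$ elements, then $d+2$ of them would support a dependence $\mu$ with a positive entry outside $S$. Subtracting from $\lambda$ the largest multiple of $\mu$ that keeps it non-negative outside $S$ would contradict minimality. Hence $\lambda$ defines a Radon partition, whose negative half lies in~$S$.
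\end{proof}

\subsection{Partners}

Two distinct labels in $W\subseteq V$ are \emph{partners in $W$} if no Radon partition of a subset of $W$ has them in the same half. These are the contravariant pairs of oriented matroid theory. The bound of two in the next lemma is a special case of~\cite{CordovilDuchet}, and has a direct proof.

\begin{lemma}\label{lem:partners}
Let $P$ be balanced in $\RR^d$, with $d\geq 2$, and let $v\in W\subseteq V$. Then $v$ has $d/2+1$ partners in $W$ if $|W|=d+2$, and at most two if $|W|\geq d+3$.
\end{lemma}

\begin{proof}
In the first case, the partners of $v$ form the half of $W$ that does not contain $v$.

In the second case, suppose that $a,b,c$ are three partners of $v$. Discarding other labels, we may assume $|W|=d+3$. The dependences supported in $W$ with $\lambda_v=1$ form a line. Its direction is a non-zero dependence vanishing at $v$, hence nowhere else in $W$. So $\lambda_a,\lambda_b,\lambda_c$ are non-constant affine functions on this line, and their zeros are distinct by general position. Say that the zero of $\lambda_b$ is the middle one. Then $\lambda_b>0$ at one of the other two zeros. The dependence at that zero gives a Radon partition with $v$ and $b$ in the same half, a contradiction.
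\end{proof}

\section{The lifting construction}\label{sec:lifting}

We now add two points and two dimensions to a configuration. Coordinates of widely separated magnitudes are the usual way to realize lexicographic constructions \cite[Section~7.2]{OM}, and here a single parameter is enough.

\begin{constr}[Lifting along an order]\label{constr:lift}
Let $d\geq2$ and $|V|=n\geq d+2$.
\begin{itemize}[leftmargin=1cm]
\item Choose an order $(v_1,\dots,v_n)$ of $V$.
\item Choose a balanced configuration $Q=(q_v)$ in $\RR^{d-2}$, labeled by $V\setminus\{v_1,v_2\}$.
\item Put $q_{v_1}=q_{v_2}=0$ and, for a small $\ep>0$, define $P=(p_v)_{v\in V}$ in $\RR^d$ by
\[
p_{v_i}=\bigl(\ep^{2i},\,\ep^{i},\,q_{v_i}\bigr).
\]
\end{itemize}
\end{constr}

\begin{theorem}[Lifting Theorem]\label{thm:lifting}
If $\ep$ is small enough, then $P$ is balanced. Moreover, for any labels $u_1,\dots,u_{d+2}$, listed in the chosen order, their Radon partition in $P$ satisfies:
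\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $u_1$ and $u_3$ lie in one half, and $u_2$ in the other;
\item\label{it:b} removing $u_1$ and $u_2$ leaves the Radon partition of $\{u_3,\dots,u_{d+2}\}$ in $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i_0<\dots<i_d$, expand $[v_{i_0},\dots,v_{i_d}]_P$ along its first two rows. Each term is $\ep^{2i_a+i_b}$, with $a\neq b$, times a signed minor that does not depend on $\ep$. The exponent is smallest only for $(a,b)=(0,1)$, so
\[
[v_{i_0},\dots,v_{i_d}]_P=\ep^{2i_0+i_1}\bigl([v_{i_2},\dots,v_{i_d}]_Q+O(\ep)\bigr).
\]
The determinant on the right involves neither $v_1$ nor $v_2$, and is non-zero. Thus, for small $\ep$, the configuration $P$ is in general position, and the sign of each determinant is found by dropping its first two labels. Now \eqref{eq:cramer} gives
\[
\sign\lambda_{u_j}=
\begin{cases}
(-1)^j\sign\,[u_4,\dots,u_{d+2}]_Q&\text{for } j\leq3,\\
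(-1)^j\sign\,[u_3,\dots,\widehat{u_j},\dots,u_{d+2}]_Q&\text{for } j\geq3.
\end{cases}
\]
The first line is \ref{it:a}. The second is \ref{it:b}, by \eqref{eq:cramer} for $Q$. So each half of $P$ is a half of $Q$ with one label added, and $P$ is balanced.
\end{proof}

From now on $\ep$ is always this small, and we call $P$ a \emph{lifting} of $Q$ along $(v_1,\dots,v_n)$.

\begin{corollary}\label{cor:recover}
A set $A\subseteq V\setminus\{v_1,v_2\}$ lies in $\cH(Q)$ if and only if $A\cup\{v_1\}$ or $A\cup\{v_2\}$ lies in $\cH(P)$.
\end{corollary}

\begin{proof}
By \ref{it:a} and \ref{it:b}, removing the first element from a half of $P$ leaves a half of $Q$. Conversely, if $\{A,B\}$ is a Radon partition in $Q$, then the Radon partition of $A\cup B\cup\{v_1,v_2\}$ in $P$ adds one of $v_1,v_2$ to $A$ and the other to $B$.
\end{proof}

\section{Many neighborly polytopes}\label{sec:counting}

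By Lemma~\ref{lem:faces}, it is enough to produce many different families $\cH(P)$. We first bound the number of orders that can lead to the same family.

\subsection{Few orders for each family}

\begin{proposition}\label{prop:orders}
Let $d\geq2$, $r\geq2$ and $|V|=n=r+d+1$. Fix a label $v_1$ and a family $\cH$ of subsets of $V$. At most $d!$ orders starting with $v_1$ admit a lifting $P$ in $\RR^d$ with $\cH(P)=\cH$.
\end{proposition}

\begin{proof}
Given $v_1,\dots,v_k$, call a further label $x$ a \emph{candidate} if no member of $\cH$ that avoids $v_1,\dots,v_{k-1}$ contains both $v_k$ and $x$. The candidates depend only on $\cH$ and $v_1,\dots,v_k$.

Let $P$ be a lifting along $(v_1,\dots,v_n)$ with $\cH(P)=\cH$. Then $v_{k+1}$ is always a candidate. Otherwise $v_k$ and $v_{k+1}$ would be the first two elements of a half. This contradicts Theorem~\ref{thm:lifting}\ref{it:a}, by which $u_2$ comes between the first two elements of one half, and $u_3$ between the first two elements of the other.

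We now count the candidates. For $k=1$ they are partners of $v_1$ in $V$, and $|V|\geq d+3$, so there are at most two by Lemma~\ref{lem:partners}. For $2\leq k\leq r+1$, consider
\[
W=\{v_{k-1},v_k,\dots,v_n\},\qquad |W|=d+3+r-k.
\]
By Theorem~\ref{thm:lifting}\ref{it:a}, $v_{k-1}$ is a partner of $v_k$ in $W$. So in any Radon partition of a subset of $W$, a half containing $v_k$ avoids $v_1,\dots,v_{k-1}$, and therefore contains no candidate. Hence the candidates are partners of $v_k$ in $W$, different from the partner $v_{k-1}$. By Lemma~\ref{lem:partners}, there is at most one candidate if $k\leq r$, and there are at most $d/2$ if $k=r+1$.

Choosing the labels one after another, we thus have at most two options for $v_2$, one for each of $v_3,\dots,v_{r+1}$, and $d/2$ for $v_{r+2}$. The remaining $d-1$ labels can be ordered in $(d-1)!$ ways. The total is at most $2\cdot\frac d2\cdot(d-1)!=d!$.
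\end{proof}

\subsection{The lower bound}

We obtain Padrol's product bound \cite[Proposition~6.7]{Padrol}, and then its closed form.

\begin{proposition}\label{prop:product}
For every even $d\geq2$ and every $r\geq2$,
\[
\lnei{r+d+1}{d}\ \geq\ \prod_{i=1}^{d/2}\frac{(r+2i)!}{(2i)!}.
\]
\end{proposition}

\begin{proof}
Let $h(n,d)$ be the number of different families $\cH(P)$, where $P$ ranges over the balanced configurations in $\RR^d$ labeled by a fixed $n$-element set. Then $h(r+1,0)=1$, and $\lnei{n}{d}\geq h(n,d)$ for $d\geq2$ by Lemma~\ref{lem:faces}.

Let $n=r+d+1$ and fix $v_1$. For each of the $(n-1)!$ orders starting with $v_1$, and each of the $h(n-2,d-2)$ families on $V\setminus\{v_1,v_2\}$, choose a balanced $Q$ in $\RR^{d-2}$ with that family and lift it along that order. For a given order, the resulting families $\cH(P)$ are distinct by Corollary~\ref{cor:recover}. Each family arises from at most $d!$ orders by Proposition~\ref{prop:orders}. Therefore
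\[
h(n,d)\ \geq\ \frac{(n-1)!}{d!}\,h(n-2,d-2)\ =\ \frac{(r+d)!}{d!}\,h(n-2,d-2),
\]
and the claim follows by induction on $d$, with $r$ fixed.
\end{proof}

\begin{theorem}\label{thm:main}
For every even $d\geq2$ and every $r\geq 2$,
\begin{equation}\tag{$\bigstar$}
\lnei{r+d+1}{d}\ \geq\ \frac{(r+d)^{\left(\frac r2+\frac d2\right)^2}}{r^{(\frac r2)^2}\,d^{(\frac d2)^2}\,\e^{3\frac r2\frac d2}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $G(t)=\frac14t^2\ln t$ and $G(0)=0$, so that $G''(t)=\frac12\ln t+\frac34$. On the rectangle $[2i-2,2i]\times[j-1,j]$, which has area $2$, we have $\ln(x+y)\leq\ln(2i+j)$. So Proposition~\ref{prop:product} gives
\begin{align*}
\ln\lnei{r+d+1}{d}\ \geq\ \sum_{i=1}^{d/2}\sum_{j=1}^r\ln(2i+j)
\ &\geq\ \frac12\int_0^d\!\!\int_0^r\ln(x+y)\,\mathrm dy\,\mathrm dx\\
&=\ G(r+d)-G(r)-G(d)-\tfrac34rd.
\end{align*}
The last expression is the logarithm of the right-hand side of~\eqref{eq:bound}.
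\end{proof}

\begin{remark}\label{rmk:small}
For $r=0$ the only polytope is the simplex, and both sides of \eqref{eq:bound} equal $1$ (with $0^0=1$).

For $r=1$, a neighborly polytope is the direct sum of two $(d/2)$-simplices (see \cite[Chapters~6 and~7]{Grunbaum}), so $\lnei{d+2}{d}=\frac12\binom{d+2}{d/2+1}$. For $d=2,4,6,8$ this equals $3,10,35,126$, while the right-hand side of \eqref{eq:bound} is approximately $1.3$, $4.5$, $24.8$, $185.4$. From $d$ to $d+2$ the left-hand side grows by a factor less than $4$. By the integral formula above, the right-hand side grows by a factor at least $d$. Hence, for $r=1$, the inequality holds exactly when $d\leq6$.

Together with Theorem~\ref{thm:main}, this proves \eqref{eq:bound} for every pair $(r,d)$, with $d\geq 2$ even, for which it is true.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Barnette}
D.~Barnette, \emph{A family of neighborly polytopes}, Israel J. Math. \textbf{39} (1981), 127--140.

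\bibitem{OM}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M. Ziegler, \emph{Oriented Matroids}, Cambridge University Press, 1993.

\bibitem{CordovilDuchet}
R.~Cordovil and P.~Duchet, \emph{On sign-invariance graphs of uniform oriented matroids}, Discrete Math. \textbf{79} (1990), 251--257.

\bibitem{Gale}
D.~Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 225--232.

\bibitem{GonskaPadrol}
B.~Gonska and A.~Padrol, \emph{Neighborly inscribed polytopes and Delaunay triangulations}, Adv. Geom. \textbf{16} (2016), 349--360. arXiv:1308.5798.

\bibitem{Grunbaum}
B.~Gr\"unbaum, \emph{Convex Polytopes}, second edition, Springer, 2003.

\bibitem{McMullen}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{Padrol}
A.~Padrol, \emph{Many neighborly polytopes and oriented matroids}, Discrete Comput. Geom. \textbf{50} (2013), 865--902. arXiv:1202.2810.

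\bibitem{PPS}
A.~Padrol, E.~Philippe and F.~Santos, \emph{Many regular triangulations and many polytopes}, Math. Ann. \textbf{389} (2024), 745--763. arXiv:2207.01985.

\bibitem{Shemer}
I.~Shemer, \emph{Neighborly polytopes}, Israel J. Math. \textbf{43} (1982), 291--314.

\end{thebibliography}

\end{document}
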